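\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title{A short proof of the local Serrin criterion for the surface growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of O\.za\'nski states that a weak solution of the surface growth model, $u_t+u_{xxxx}+\p_{xx}u_x^2=0$, is smooth on any space-time cylinder on which $u_x\in L^{q'}L^q$, where $q,q'\in(1,\infty]$ and $1/q+4/q'\leq 1$. We give a short proof for the whole range of exponents. It consists of one energy estimate for difference quotients, applied first below the natural energy level and then repeatedly above it. No heat kernel, smallness condition or regularised problem is needed, and all exponents are treated at once.
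\end{abstract}

\section{Introduction}
This article concerns the interior regularity of solutions to the surface growth model (SGM),
\begin{equation}\label{SGM}
u_t+u_{xxxx}+\p_{xx}u_x^2=0,
\end{equation}
in which $u(x,t)$ is the height of a film growing on a one-dimensional substrate. The theory of this equation runs parallel to that of the three-dimensional Navier--Stokes equations (NSE). Global weak solutions were constructed by \citet{SW}. \citet{BR09,BR12} obtained local well-posedness in critical spaces, as well as regularity criteria that are global in space. Partial regularity is due to \citet{OR}; it was sharpened by \citet{BOS} and extended to the forced equation by \citet{CLW}.

For the NSE, a weak solution is smooth in space wherever it belongs to $L^{q'}L^q$ with $3/q+2/q'\leq1$ and $q>3$. This was shown by \citet{Serrin} when the first inequality is strict, and by \citet{Struwe} and \citet{Takahashi} in the case of equality. See \citet{ESS} for the endpoint $q=3$, and \citet{CGPS} for a recent weakening of the background assumptions. The counterpart for the SGM is due to \citet{O}: if $u$ is a weak solution on $Q=B\times I$ and
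\begin{equation}\label{serrin}
u_x\in L^{q'}(I;L^q(B)),\qquad\text{where }q,q'\in(1,\infty]\ \text{ and }\ \frac1q+\frac4{q'}\leq1,
\end{equation}
then $u\in C^\infty(Q)$. This is also the result that \citet{BOS} invoke to pass from H\"older continuity of $u_x$ to smoothness.

The only proof that we know of is the original one, which follows Takahashi's method. It represents a cutoff of $u_x$ by means of the biharmonic heat kernel, which calls for convolution estimates in mixed norms and a uniqueness theorem. Boundedness of $u_x$ comes from a smallness argument, justified by solving a regularised problem and identifying the limit. Each further derivative is then placed in $L^2$ in two fractional steps, and in $L^\infty$ in three more. The critical exponents and the range $q\leq2$ are dealt with separately.

Here we prove the same result (Theorem \ref{thm_main}) by repeating a single step. Let $v=u_x$ and
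\[
X^s=L^\infty_tH^{s-1}_x\cap L^2_tH^{s+1}_x,
\]
so that $v$ belongs locally to $X^0$ for every weak solution. A difference quotient of $v$ solves a linear equation whose coefficient is the sum of two translates of $v$. If multiplication by $v$ is suitably bounded as a map into $H^s$, then the energy estimate for this equation and Gronwall's inequality take $v$ from $X^s$ to $X^{s+1}$ (Proposition \ref{prop_gain}).

The main point is the choice of the first $s$. The natural choice $s=0$ fails for $q<2$, since multiplication by an $L^q$ function does not then map even smooth functions into $L^2$. Instead we give up some of the known regularity and start from $s=-1/(2q)$. At this level the required bound follows from \eqref{serrin} by the inequalities of H\"older and Sobolev. Since $q>1$, we have given up less than half a derivative, and we gain a whole one. We thus arrive at $s>1/2$, where $H^s$ is an algebra and the required bound holds automatically. In summary, the local regularity of $v$ improves as follows:
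\[
X^0\subset X^{-1/(2q)}\ \longrightarrow\ X^{1-1/(2q)}\ \longrightarrow\ X^{2-1/(2q)}\ \longrightarrow\ \cdots
\]

The ingredients are classical. The method of difference quotients is that of \citet{Nirenberg}. Local energy estimates for a linear equation with a coefficient in the Serrin class underlie the work of \citet{Struwe}. The reading of a Serrin condition as a multiplier bound between Sobolev spaces is familiar from weak-strong uniqueness for the NSE, see \citet{LR} and \citet{Germain}. From \citet{O} we take the idea of localising the equation for $u_x$, and fractional Sobolev spaces appear there too, once $u_x$ is known to be bounded. We use none of the results of that paper, and no regularity theory for parabolic equations.

Section \ref{sec_prelims} contains a product estimate (Section \ref{sec_sobolev}), the linear energy inequality (Section \ref{sec_energy}) and the definition of a weak solution (Section \ref{sec_weak}). In Section \ref{sec_proof} we show how to gain one derivative (Section \ref{sec_gain}) and then deduce the theorem (Section \ref{sec_smooth}).

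\section{Preliminaries}\label{sec_prelims}
A cylinder is a set $Q=B\times I$, where $B,I\subset\RR$ are open intervals. We write $L^{q',q}(Q)$ for the space of measurable $f$ such that $t\mapsto\|f(t)\|_{L^q(B)}$ belongs to $L^{q'}(I)$; the prime does not indicate a conjugate exponent. Equations are understood in the sense of distributions, and functions with compact support in $Q$ are extended by zero to $\RR^2$.

\subsection{Sobolev spaces and products}\label{sec_sobolev}
For $s\in\RR$ we equip $H^s=H^s(\RR)$ with the norm
\[
\|f\|_{H^s}^2:=\int_\RR(1+\xi^4)^{s/2}|\widehat f(\xi)|^2\,\dd\xi,\qquad \widehat f(\xi):=\frac1{\sqrt{2\pi}}\int_\RR f(x)\,\mathrm{e}^{-ix\xi}\,\dd x.
\]
For $h>0$ let $D_hf(x):=(f(x+h)-f(x))/h$. Since $|\mathrm{e}^{ih\xi}-1|\leq h|\xi|$, we have
\begin{equation}\label{diff}
\|D_hf\|_{H^{s-1}}\leq\|f_x\|_{H^{s-1}}\leq\|f\|_{H^s}\leq\|f\|_{H^{s-1}}+\|f_x\|_{H^{s-1}},
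\end{equation}
and H\"older's inequality in $\xi$ gives
\begin{equation}\label{interp}
\|f\|_{H^{s+1-2\theta}}\leq\|f\|_{H^{s-1}}^{\theta}\|f\|_{H^{s+1}}^{1-\theta},\qquad\theta\in[0,1].
\end{equation}
We also use three textbook facts (see Chapters 1 and 2 of \citealp{BCD}):
\begin{itemize}
\item multiplication by $\phi(\cdot,t)$, where $\phi\in C_0^\infty(\RR^2)$, is bounded on each $H^s$, uniformly in $t$;
\item if $0\leq\alpha<1/2$ then $\|f\|_{L^{2/(1-2\alpha)}}\leq C\|f\|_{H^\alpha}$;
\item if $s>1/2$ then $\|f\|_{L^\infty}\leq C\|f\|_{H^s}$ and $\|fg\|_{H^s}\leq C\|f\|_{H^s}\|g\|_{H^s}$.
\end{itemize}

\begin{lemma}[Product estimate]\label{lem_product}
Suppose that either
\begin{itemize}
\item[\rm(a)] $s=-1/(2q)$, $Y=L^q(\RR)$ and $1/q+4/p=1$, where $q\in(1,\infty]$, or
\item[\rm(b)] $s>1/2$, $Y=H^s$ and $p=4$.
\end{itemize}
Then for every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $f\in Y$ and $g\in H^{s+1}$,
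\begin{equation}\label{product}
\|fg\|_{H^s}^2\leq\varepsilon\|g\|_{H^{s+1}}^2+C_\varepsilon\|f\|_Y^p\,\|g\|_{H^{s-1}}^2 .
\end{equation}
\end{lemma}
\begin{proof}
In both cases $4\leq p<\infty$ and
\begin{equation}\label{multiplier}
\|fg\|_{H^s}\leq C\|f\|_Y\|g\|_{H^{s+1-4/p}}.
\end{equation}
In case (b) this is the algebra property. In case (a) let $\alpha:=1/(2q)\in[0,1/2)$ and $m:=2/(1-2\alpha)$. Then $1/q+2/m=1$, so for every $\zeta\in H^\alpha$
\[
\left|\int_\RR fg\zeta\right|\leq\|f\|_{L^q}\|g\|_{L^m}\|\zeta\|_{L^m}\leq C\|f\|_{L^q}\|g\|_{H^\alpha}\|\zeta\|_{H^\alpha}.
\]
As $s=-\alpha$ and $s+1-4/p=\alpha$, this gives \eqref{multiplier} by duality. Now \eqref{multiplier} and \eqref{interp} with $\theta=2/p$ imply
\[
\|fg\|_{H^s}^2\leq C\left(\|f\|_Y^p\|g\|_{H^{s-1}}^2\right)^{2/p}\left(\|g\|_{H^{s+1}}^2\right)^{1-2/p},
\]
and Young's inequality completes the proof.
\end{proof}

\subsection{The linear energy inequality}\label{sec_energy}
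We set
\[
X^s:=L^\infty(\RR;H^{s-1})\cap L^2(\RR;H^{s+1}),
\]
and we write $v\in X^s_\loc(Q)$ if $\phi v\in X^s$ for all $\phi\in C_0^\infty(Q)$. These spaces decrease as $s$ increases, and \eqref{interp} with $\theta=1/2$ shows that
\begin{equation}\label{L4}
X^s\subset L^4(\RR;H^s).
\end{equation}
The next lemma is standard (cf.\ \citealp{LM}).

\begin{lemma}[Energy inequality]\label{lem_energy}
Let $s\in\RR$, $w\in L^2(\RR;H^{s+1})$ and $F:=w_t+w_{xxxx}\in L^2(\RR;H^{s-3})$. Then $t\mapsto\|w(t)\|_{H^{s-1}}^2$ belongs to $W^{1,1}(\RR)$ and, for almost every $t$,
\[
\frac{\dd}{\dd t}\|w\|_{H^{s-1}}^2+\|w\|_{H^{s+1}}^2\leq2\|w\|_{H^{s-1}}^2+\|F\|_{H^{s-3}}^2 .
\]
\end{lemma}
\begin{proof}
The inner product $(\cdot,\cdot)$ of $H^{s-1}$ extends to a pairing with $|(f,g)|\leq\|f\|_{H^{s-3}}\|g\|_{H^{s+1}}$. The identity $\frac{\dd}{\dd t}\|w\|_{H^{s-1}}^2=2(w_t,w)$ holds for mollifications of $w$ in time. It passes to the limit, since $w_t=F-w_{xxxx}\in L^2(\RR;H^{s-3})$ and so both the squared norm and the pairing converge in $L^1(\RR)$. Finally,
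\[
2(w_t,w)=2(F,w)-2\|w_{xx}\|_{H^{s-1}}^2\leq\|F\|_{H^{s-3}}^2+\|w\|_{H^{s+1}}^2-2\|w_{xx}\|_{H^{s-1}}^2,
\]
and $\|w_{xx}\|_{H^{s-1}}^2=\|w\|_{H^{s+1}}^2-\|w\|_{H^{s-1}}^2$ by our choice of norm.
\end{proof}

\subsection{Weak solutions}\label{sec_weak}
We use the same notion of solution as \citet{O}. In particular, no energy inequality is assumed.

\begin{definition}[Weak solution]\label{def_weak}
A \emph{weak solution} of the SGM on a cylinder $Q$ is a function $u\in L^{\infty,2}(Q)$ with $u_{xx}\in L^{2,2}(Q)$ that satisfies \eqref{SGM} in the sense of distributions in $Q$.
\end{definition}

Let $u$ be a weak solution and $v:=u_x$. The inequality $\|f_x\|_{L^2(B)}\leq C_B(\|f\|_{L^2(B)}+\|f_{xx}\|_{L^2(B)})$ gives $v\in L^{2,2}(Q)$, so the nonlinear term makes sense. Differentiating \eqref{SGM} we get
\begin{equation}\label{eq_v}
v_t+v_{xxxx}=-\p_x^3(v^2)\qquad\text{in }Q.
\end{equation}
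For $\phi\in C_0^\infty(Q)$ we have $\phi v\in L^2(\RR;H^1)$, and also $\phi v=(\phi u)_x-\phi_xu\in L^\infty(\RR;H^{-1})$. Hence
\begin{equation}\label{start}
v\in X^0_\loc(Q).
\end{equation}

\section{Proof of the main result}\label{sec_proof}

\subsection{Gaining one derivative}\label{sec_gain}
In both cases of Lemma \ref{lem_product} we have $s+1>0$. Thus elements of $X^s_\loc(Q)$ are locally square integrable, and all nonlinear terms below are ordinary products of functions.

\begin{proposition}[Gain of one derivative]\label{prop_gain}
Let $s,Y,p$ be as in Lemma \ref{lem_product}. Suppose that $v\in X^s_\loc(Q)$ solves \eqref{eq_v} and that
\begin{equation}\label{hyp}
\int_\RR\|(\psi v)(t)\|_Y^p\,\dd t<\infty\qquad\text{for all }\psi\in C_0^\infty(Q).
\end{equation}
Then $v\in X^{s+1}_\loc(Q)$.
\end{proposition}
\begin{proof}
Fix $\phi\in C_0^\infty(Q)$, and choose $\psi\in C_0^\infty(Q)$ equal to $1$ in a neighbourhood of $\operatorname{supp}\phi$. Let
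\[
V:=\psi v\in X^s,\qquad a(t):=\|V(t)\|_Y^p,\qquad w:=\phi\,D_hV,
\]
so that $a\in L^1(\RR)$. All constants below are independent of $h$ and $t$.

\medskip\noindent\emph{Step 1.} Find the equation for $w$.\medskip

For all small $h$, both $V$ and $V(\cdot+h,\cdot)$ satisfy \eqref{eq_v} near $\operatorname{supp}\phi$, and so $(\p_t+\p_x^4)D_hV=-\p_x^3D_h(V^2)$ there. Moreover
\[
\phi\,D_h(V^2)=bw,\qquad\text{where }b(x,t):=V(x+h,t)+V(x,t).
\]
The Leibniz rule therefore gives
\begin{equation}\label{eq_w}
w_t+w_{xxxx}=-\p_x^3(bw)+R\qquad\text{in }\RR^2,
\end{equation}
where
\[
R:=\phi_t\,D_hV+\sum_{j=0}^3\binom4j(\p_x^{4-j}\phi)\,\p_x^jD_hV+\sum_{j=0}^2\binom3j(\p_x^{3-j}\phi)\,\p_x^jD_h(V^2).
\]

\medskip\noindent\emph{Step 2.} Estimate the right-hand side of \eqref{eq_w}.\medskip

The remainder $R$ contains at most three derivatives of $D_hV$ and at most two of $D_h(V^2)$. By \eqref{diff}, and then \eqref{product} with $f=g=V(t)$, for almost every $t$
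\[
\|R\|_{H^{s-3}}^2\leq C\left(\|D_hV\|_{H^s}^2+\|D_h(V^2)\|_{H^{s-1}}^2\right)\leq C\left(\|V\|_{H^{s+1}}^2+\|V^2\|_{H^s}^2\right)\leq CG,
\]
where
\[
G:=\|V\|_{H^{s+1}}^2+a\|V\|_{H^{s-1}}^2 .
\]
The function $G$ does not depend on $h$, and it is integrable because $V\in X^s$ and $a\in L^1(\RR)$.

The norm of $Y$ is translation invariant, so $\|b\|_Y^p\leq2^pa$. Applying \eqref{product} with $f=b(t)$, $g=w(t)$ and $\varepsilon=1/4$ we obtain
\begin{equation}\label{rhs}
\|-\p_x^3(bw)+R\|_{H^{s-3}}^2\leq2\|bw\|_{H^s}^2+2\|R\|_{H^{s-3}}^2\leq\frac12\|w\|_{H^{s+1}}^2+Ca\|w\|_{H^{s-1}}^2+CG.
\end{equation}

\medskip\noindent\emph{Step 3.} Apply Gronwall's inequality and let $h\to0$.\medskip

For each fixed $h$ we have $w\in X^s$, since $V\in X^s$. Hence the right-hand side of \eqref{rhs} is integrable in time, and Lemma \ref{lem_energy} applies to \eqref{eq_w}. It yields
\[
\frac{\dd}{\dd t}\|w\|_{H^{s-1}}^2+\frac12\|w\|_{H^{s+1}}^2\leq(2+Ca)\|w\|_{H^{s-1}}^2+CG.
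\]
Let $J$ be a bounded open interval with $\operatorname{supp}\phi\subset\RR\times J$. Since $w$ vanishes for $t$ outside a compact subset of $J$, Gronwall's inequality gives
\[
\operatorname*{ess\,sup}_{t\in\RR}\|w\|_{H^{s-1}}^2+\int_\RR\|w\|_{H^{s+1}}^2\,\dd t\leq C\exp\left(\int_J(2+Ca)\,\dd t\right)\int_JG\,\dd t .
\]
Thus $w$ is bounded in $X^s$ uniformly in $h$. As $h\to0$ it converges to $\phi V_x=\phi v_x$ in the sense of distributions, so $\phi v_x\in X^s$ by weak-$*$ compactness. Consequently both $\phi v$ and $(\phi v)_x=\phi v_x+\phi_xv$ belong to $X^s$, and the last inequality in \eqref{diff} shows that $\phi v\in X^{s+1}$.
\end{proof}

\subsection{Smoothness}\label{sec_smooth}

\begin{theorem}[Local Serrin criterion; \citealp{O}]\label{thm_main}
Suppose that $q,q'\in(1,\infty]$ and $1/q+4/q'\leq1$. Then every weak solution $u$ of the SGM on a cylinder $Q$ with
\[
u_x\in L^{q',q}(Q)
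\]
belongs to $C^\infty(Q)$.
\end{theorem}
\begin{proof}
Let $v:=u_x$ and $s_0:=-1/(2q)\in(-1/2,0]$, and define $p$ by $1/q+4/p=1$. Then $p\leq q'$, so \eqref{hyp} holds with $Y=L^q(\RR)$ by H\"older's inequality in time. Moreover $v\in X^{s_0}_\loc(Q)$ by \eqref{start}. Case (a) of Proposition \ref{prop_gain} gives
\[
v\in X^{s_0+1}_\loc(Q),\qquad\text{where }s_0+1>1/2.
\]
If $v\in X^s_\loc(Q)$ for some $s>1/2$, then \eqref{L4} gives \eqref{hyp} with $Y=H^s$ and $p=4$, and so $v\in X^{s+1}_\loc(Q)$ by case (b). By induction, $v\in X^s_\loc(Q)$ for every $s$.

It follows that $u$ and all its derivatives in $x$ belong locally to $L^{\infty,2}$. As $H^1\subset L^\infty$, they are all locally bounded in $Q$. By \eqref{SGM},
\begin{equation}\label{time}
\p_t\p_x^ku=-\p_x^{k+4}u-\p_x^{k+2}(u_x^2),\qquad k\geq0,
\end{equation}
and the right-hand side is a polynomial in these derivatives. Hence each $\p_x^ku$ lies in $W^{1,\infty}_\loc(Q)$, and so it is continuous (after modification on a null set). If all the $\p_x^ku$ belong to $C^n(Q)$, then by \eqref{time} so do their first derivatives in $x$ and $t$, and hence they all belong to $C^{n+1}(Q)$. Therefore $u\in C^\infty(Q)$.
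\end{proof}

\section*{Conclusion}
The local Serrin criterion for the SGM follows from the product estimate \eqref{product} and the linear energy inequality. Gronwall's inequality takes the place of a smallness condition. Since a difference quotient already belongs to the space in which it is estimated, no approximate solutions have to be constructed, and no uniqueness theorem is needed to identify them.

The endpoint $q=1$, $q'=\infty$ is not part of the theorem of \citet{O}, and our argument does not reach it either. It would require the embedding of $H^{1/2}$ in $L^\infty$, which is false, and with $p=\infty$ Young's inequality would no longer provide the small factor $\varepsilon$ in \eqref{product}.

\end{document}
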